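\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Tp}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\mathbf e}
\newcommand{\RX}{\R X}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sym}{symb}
\DeclareMathOperator{\sd}{sd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
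\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{repthm}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Stiefel-Whitney classes of patchworked manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real structure on a compact tropical manifold $X$ produces a closed topological manifold $\RX$, called its patchwork. We show that every Stiefel-Whitney class of $\RX$ is dual to a real lift of a Chern-Schwartz-MacPherson cycle of $X$. We deduce that the Stiefel-Whitney numbers of $\RX$ are the Chern numbers of $X$ modulo $2$, and we give criteria for $\RX$ to be orientable or spin. This extends theorems of Borel-Haefliger and Conner-Floyd to patchworks that need not come from algebraic varieties, even locally.
\end{abstract}

\maketitle
\tableofcontents

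\section{Introduction}

Patchworking is a combinatorial method, introduced by Viro \cite{Viro}, for constructing real algebraic hypersurfaces with prescribed topology. Rau, Renaudineau, and Shaw extended it to arbitrary codimension \cite{RRS25}. In this form it takes a compact tropical manifold $X$ together with some sign data, and returns a closed topological manifold $\RX$ with a finite map to $X$. Locally $X$ is the Bergman fan of a matroid, and the sign data is an orientation of that matroid. Oriented matroids need not be realizable, so in general there is no algebraic variety behind $\RX$. A basic problem is to decide which theorems of real algebraic geometry remain true for all patchworks.

For a smooth projective real variety, the cycle class map of Borel and Haefliger takes the Chern classes of the variety to the Stiefel-Whitney classes of its real part \cite{BH}. In particular, the Stiefel-Whitney numbers of the real part are the Chern numbers modulo $2$, a relation also found by Conner and Floyd \cite{CF}. These results come from the tangent bundle, and a patchwork is not given with one. In this paper we prove both of them for patchworks.

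On the tropical side, the role of Chern classes is played by the Chern-Schwartz-MacPherson (CSM) cycles of L\'opez de Medrano, Rinc\'on, and Shaw \cite{LRS20,LRS23}. The cycle $\csm_k(X)$ gives each $k$-dimensional cell $\tau$ of $X$ a weight $\wt(\tau)$, which is a signed product of beta invariants (Definition \ref{def:csm}). The lifts of $\tau$ to $\RX$ are permuted freely by a group of sign changes $\overline L_\tau$ of order at least $2^k$. Our first theorem says that CSM cycles have real parts, and that these carry the Stiefel-Whitney classes. In all statements $X$ is a compact $d$-dimensional tropical manifold with a real structure and a cell structure, in the sense of Section \ref{sec:real}.

\begin{repthm}{thm:cycle}
For every $k$ one can choose an $\overline L_\tau$-invariant set $\cE_k(\tau)$ of lifts of each $k$-cell $\tau$, with
\[ |\cE_k(\tau)|\equiv 2^k\wt(\tau) \pmod{2^{k+1}}, \]
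so that the chosen lifts form a mod $2$ cycle Poincar\'e dual to $w_{d-k}(\RX)$.
\end{repthm}

To multiply these classes we pass to cohomology. The functions on a fiber of $\RX\to X$ are filtered by their degree in the signs. This defines sheaves $\cP_0\subseteq\dots\subseteq\cP_d$ on $X$. A class in $H^q(X;\cP_p)$ has an image in $H^q(\RX;\Z/2)$, and it has a symbol in the tropical cohomology group $H^{p,q}(X;\Z/2)$. Let $c_p(X)\in H^{p,p}(X;\Z)$ be the class dual to $\csm_{d-p}(X)$.

\begin{repthm}{thm:classes}
For every $p$ there is a class $\widetilde w_p\in H^p(X;\cP_p)$ with image $w_p(\RX)$ and symbol $c_p(X) \bmod 2$.
\end{repthm}

In Section \ref{sec:numbers} we use this to compute all Stiefel-Whitney numbers. They turn out to be independent of the sign data.

\begin{repthm}{thm:numbers}
If $p_1+\dots+p_l=d$ then
\[ \langle w_{p_1}(\RX)\dotsm w_{p_l}(\RX),[\RX]\rangle\equiv\langle c_{p_1}(X)\dotsm c_{p_l}(X),[X]\rangle \pmod 2. \]
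\end{repthm}

We also give conditions on the tropical cohomology of $X$ under which $w_q(\RX)$ vanishes exactly when $c_q(X)$ vanishes modulo $2$ (Theorem \ref{thm:vanishing}). For $q=1,2$ these are criteria for $\RX$ to be orientable or spin.

\subsection*{Previous work}
Renaudineau and Shaw bounded the Betti numbers of patchworked hypersurfaces by filtering the chains of $\RX$ so that the graded pieces compute tropical homology \cite{RS}. This was extended to higher codimension in \cite{RRS25}, and to non-convex triangulations in \cite{BLR}; see also \cite{Pasquereau}. Our sheaves $\cP_p$ are dual to this filtration. Locally they give the filtration of Varchenko and Gelfand \cite{VG}, as explained in \cite{SY}. For hypersurfaces, Chenal studied the product structure and Poincar\'e duality on the resulting spectral sequence \cite{Chenal}. Lemma \ref{lem:symbol} is therefore known, and Proposition \ref{prop:duality} is a version of Chenal's duality for tropical manifolds.

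The Euler characteristic of a patchwork is known to be a tropical invariant \cite{Bertrand,RS,BLR,RRS25}, and it determines the number $\langle w_d(\RX),[\RX]\rangle$. The Stiefel-Whitney classes of real toric manifolds were computed in \cite{DJ}, and those of their hypersurfaces follow by adjunction. For general patchworks we know of no earlier result on the remaining classes or numbers, nor of a place where the theorems above are stated as conjectures.

Our proofs rest on two results from the literature, which we state where they are used. One is Whitney's combinatorial formula for Stiefel-Whitney classes \cite{HT,Taylor}. The other is tropical Poincar\'e duality over the integers \cite{JRS}.

\section{Real structures and CSM cycles}\label{sec:real}

In this section we define patchworks and recall the CSM cycles of a tropical manifold. We then show that the weights of these cycles can be read modulo $2$ from the fibers of $\RX\to X$ (Proposition \ref{prop:parity}).

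We write $\FF=\Z/2$ and $\T=[-\infty,\infty)$, and we refer to \cite{OM} for oriented matroids. Let $M$ be a loopless oriented matroid of rank $m+1$ on $E=\{0,\dots,n\}$. Put $N=\Z^E/\Z\e_E$, where $\e_S$ is the indicator vector of $S\subseteq E$. A flag of flats $\G=\{\emptyset=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_{j+1}=E\}$ determines the cone $\sigma_\G\subseteq N\otimes\R$ spanned by $\e_{G_1},\dots,\e_{G_j}$. The union of these cones is the \textbf{Bergman fan} $\B(M)$. For $y$ in the relative interior of $\sigma_\G$ we set
\[ M_y=M_\G=\bigoplus_{i=0}^{j}M|G_{i+1}/G_i. \]
Near $y$ the set $\B(M)$ agrees with $y+\B(M_y)$, and $M_{y'}=(M_y)_{y'-y}$ for nearby points $y'$ of $\B(M)$. The lineality space of $\B(M)$ is spanned by the vectors $\e_C$, where $C$ runs over the connected components of $M$ \cite{FR}.

We record signs additively and identify opposite topes, so the topes of $M$ form a subset $\Tp(M)\subseteq N\otimes\FF$. Write the reduced characteristic polynomial as $\overline\chi_M(t)=\sum_p(-1)^pb_p(M)\,t^{m-p}$. The \textbf{beta invariant} is $\beta(M)=|\overline\chi_M(1)|$. The theorem of Las Vergnas and Zaslavsky \cite[Section 4.6]{OM} says that
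\begin{equation}\label{eq:topes}
|\Tp(M)|=|\overline\chi_M(-1)|=\sum_p b_p(M).
\end{equation}
The set $\Tp(M_\G)$ consists of the topes of $M$ for which every flat of $\G$ is the zero set of a face \cite{AKW}. Define
\[ \R\B(M)=\{(y,\varepsilon)\in\B(M)\times(N\otimes\FF)\mid \varepsilon\in\Tp(M_y)\}. \]
For a fixed tope $\varepsilon$, the points $y$ that occur form the cone over the order complex of the proper faces of $\varepsilon$. This complex is an $(m-1)$-sphere \cite[Section 4.3]{OM}, so $\R\B(M)$ is a disjoint union of copies of $\R^m$. Let $\R\T\cong\R$ be obtained from $\T\times\FF$ by identifying the two points over $-\infty$. Forgetting signs gives the \textbf{local model}
\[ \R\B(M)\times\R\T^s\longrightarrow\B(M)\times\T^s. \]

\begin{defi}\label{def:real}
A \textbf{tropical manifold} of dimension $d$ is a Hausdorff space $X$ with charts onto open subsets of spaces $\B(M)\times\T^s$, where $m+s=d$. On points with finite coordinates, the transition maps must locally have the form $x\mapsto Ax+b$ with $A$ integral.

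A \textbf{real structure} on $X$ is a space $\RX$ with a map $\rho\colon\RX\to X$, together with an identification of $\rho$ with a local model over each chart of an atlas. On points with finite coordinates, the lifted transition maps must have the form $(x,\varepsilon)\mapsto(Ax+b,A\varepsilon+\eta)$, locally on $X$. We call $\RX$ the \textbf{patchwork}.
\end{defi}

Real phase structures on Bergman fans are equivalent to orientations of matroids \cite{RRS22}, so this is the construction of \cite{RRS25} written in charts. From now on $X$ is compact and has a real structure. Then $\RX$ is a closed topological $d$-manifold.

Let $x=(y,z)$ be a point in a chart, and let $J=\{i\mid z_i\neq-\infty\}$. The \textbf{local matroid} $M_x$ is the direct sum of $M_y$ with one coloop for each element of $J$. Its lattice, Bergman fan, and set of topes are
\[ N_x=N\oplus\Z^J,\qquad \B(M_x)=\B(M_y)\times\R^J,\qquad \Tp_x=\Tp(M_y)\times\FF^J=\rho^{-1}(x). \]
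Let $L_x\subseteq N_x$ be the lattice of the lineality space of $\B(M_x)$. Its rank $\delta(x)$ is one less than the number of components of $M_x$. We put $\overline L_x=L_x\otimes\FF\subseteq N_x\otimes\FF$. A \textbf{stratum} of the chart is a connected component of a locus on which $J$ and $M_x$ are constant. It is an open subset of an affine space parallel to $L_x$.

\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}
\item[a)] The group $\overline L_x$ acts freely on $\Tp_x$ by translations.
\item[b)] If $x$ lies in the closure of the stratum of $x'$, then the coordinate projection $N_{x'}\to N_x$ maps $\B(M_{x'})$ into $\B(M_x)$ and $\Tp_{x'}$ into $\Tp_x$. The image of $L_{x'}$ contains $L_x$.
\item[c)] A change of chart identifies the two fans $\B(M_x)$ by an integer linear map, and it identifies the two sets $\Tp_x$ by an affine map with the same linear part.
\end{enumerate}
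\end{lemma}

\begin{proof}
Reversing all signs on one connected component takes topes to topes, which gives a). For b) we may take $x'=(y',z')$ close to $x$, so that $M_{y'}=(M_y)_\G$ for some flag $\G$. Then $\Tp(M_{y'})\subseteq\Tp(M_y)$, and the components of $M_{y'}$ refine those of $M_y$. The statement about fans is meant for germs: the germ of $\B(M_{y'})$ at the origin is identified with the germ of $\B(M_y)$ at $y'-y$. In particular, the span of each maximal cone of $\B(M_{y'})$ is the span of a cone of $\B(M_y)$.

For c), take a coordinate of the second chart that is finite at $x$. It is bounded near $x$ and the first chart is a product, so its pullback by $A$ involves no coordinate $z_i$ with $i\notin J$. Hence $A$ and $\eta$ descend to the lattices $N_x$. Points with finite coordinates are dense in the local models, so the induced maps describe the transition on $\B(M_x)$ and on $\Tp_x$. The opposite transition provides their inverses.
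\end{proof}

A \textbf{cell structure} on $X$ is a finite regular CW decomposition such that each closed cell lies in a chart, and its interior and the interiors of its faces each lie in a stratum of that chart. For instance, any regular decomposition into polyhedra that lie in charts is a cell structure. We assume that $X$ has a cell structure, and we fix one. Its barycentric subdivisions are also cell structures.

We write $M_\tau$, $\Tp_\tau$, $L_\tau$, and $\delta(\tau)$ for the local data at an interior point of a cell $\tau$. Since the open cell lies in a stratum,
\begin{equation}\label{eq:dim}
\dim\tau\le\delta(\tau)\le d.
\end{equation}
The preimage of the open cell is a disjoint union of copies indexed by $\Tp_\tau$. By Lemma \ref{lem:local} b), the closure of each copy maps homeomorphically onto the closed cell. These \textbf{lifts} make $\RX$ a regular CW complex.

\begin{defi}[\cite{LRS20,LRS23}]\label{def:csm}
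Let $\tau$ be a $k$-cell. If $\delta(\tau)=k$, let $M_0,\dots,M_k$ be the components of $M_\tau$ and set
\[ \wt(\tau)=\prod_{i=0}^k(-1)^{r(M_i)-1}\beta(M_i). \]
If $\delta(\tau)>k$, set $\wt(\tau)=0$. The \textbf{CSM cycle} $\csm_k(X)$ is the $k$-skeleton of $X$ with these weights.
\end{defi}

It is shown in \cite{LRS20,LRS23} that the weights do not depend on the chart and satisfy the balancing condition.

\begin{prop}\label{prop:parity}
For every $k$-cell $\tau$ we have $|\Tp_\tau|\equiv2^k\wt(\tau)\pmod{2^{k+1}}$.
\end{prop}

\begin{proof}
Let $M_0,\dots,M_\delta$ be the components of $M_\tau$, where $\delta=\delta(\tau)$. A tope of $M_\tau$ is a tuple of topes of the $M_i$. After identifying opposite topes we obtain
\[ |\Tp_\tau|=2^{\delta}\prod_{i=0}^\delta|\Tp(M_i)|. \]
If $\delta>k$, this is divisible by $2^{k+1}$. If $\delta=k$, we use \eqref{eq:topes} and the congruence $\overline\chi_{M_i}(-1)\equiv\overline\chi_{M_i}(1)\pmod 2$, which give $|\Tp(M_i)|\equiv\beta(M_i)\pmod 2$.
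\end{proof}

\begin{exa}
Let $X$ be the closure of $\B(U_{3,4})$ in $\T\mathbb P^3$. Any orientation of $U_{3,4}$ gives $\RX\cong\R\mathbb P^2$. The cycle $\csm_0(X)$ has weight $1$ at the origin, weight $-1$ at the vertices of the four boundary lines, and weight $1$ at the six corners. The fibers over these points have $7$, $3$, and $1$ elements, respectively.
\end{exa}

\section{Real parts of CSM cycles}\label{sec:cycles}

In this section we construct cycles for the Stiefel-Whitney classes of $\RX$ that lie over the skeleta of $X$. As usual for a topological manifold, the classes $w_p(\RX)\in H^p(\RX;\FF)$ are defined by Wu's formula.

\begin{thm}\label{thm:cycle}
For every $k$ one can choose an $\overline L_\tau$-invariant set $\cE_k(\tau)\subseteq\Tp_\tau$ of lifts of each $k$-cell $\tau$, with
\[ |\cE_k(\tau)|\equiv 2^k\wt(\tau) \pmod{2^{k+1}}, \]
so that the chosen lifts form a mod $2$ cycle Poincar\'e dual to $w_{d-k}(\RX)$.
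\end{thm}

We begin with the formula of Stiefel and Whitney. It was proved for smooth triangulations in \cite{HT}, and for all mod $2$ homology manifolds in \cite{Taylor}.

\begin{thm}[\cite{HT,Taylor}]\label{thm:whitney}
Let $K$ be a triangulation of a closed topological $d$-manifold. The sum of all $k$-simplices of the barycentric subdivision of $K$ is a mod $2$ cycle Poincar\'e dual to $w_{d-k}$.
\end{thm}

A \textbf{cosheaf} $\mathcal A$ on $X$ assigns an $\FF$-vector space $\mathcal A(\tau)$ to each cell, with compatible maps $\mathcal A(\sigma)\to\mathcal A(\tau)$ whenever $\tau$ is a face of $\sigma$. Its chain groups are $C_k(X;\mathcal A)=\bigoplus_{\dim\tau=k}\mathcal A(\tau)$. Let $X''$ be the second barycentric subdivision of $X$. We extend $\mathcal A$ to $X''$ by giving each simplex the vector space of the smallest cell containing it. The subdivision map
\[ \sd\colon C_*(X;\mathcal A)\to C_*(X'';\mathcal A) \]
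is an isomorphism on homology, as one sees by filtering both sides by the skeleta of $X$.

Let $\cC(\tau)$ be the vector space with basis $\Tp_\tau$. We view its elements as subsets of $\Tp_\tau$. The maps of Lemma \ref{lem:local} b) make $\cC$ a cosheaf, and $C_*(X;\cC)$ is the cellular chain complex of $\RX$. Let $\cI(\tau)\subseteq\cC(\tau)$ be the span of the $\overline L_\tau$-orbits. If $\tau$ is a $k$-cell, then by \eqref{eq:dim} each orbit has size divisible by $2^k$. We can thus define a linear map
\[ \mu_k\colon C_k(X;\cI)\to C_k(X;\FF),\qquad \sum_\tau a_\tau\otimes\tau\longmapsto\sum_\tau\frac{|a_\tau|}{2^k}\,\tau. \]

\begin{lemma}\label{lem:count}
The spaces $\cI(\tau)$ form a subcosheaf of $\cC$, and $\mu_k$ vanishes on the boundaries in $C_k(X;\cI)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a face of $\sigma$, and let $O\subseteq\Tp_\sigma$ be an orbit. If the projection is not injective on $\overline L_\sigma$, then all its fibers in $O$ have even size, so $O$ maps to zero in $\cC(\tau)$. Otherwise $O$ maps to an affine subspace of dimension $\delta(\sigma)$, which is $\overline L_\tau$-invariant by Lemma \ref{lem:local} b). This proves the first claim. If $\dim\sigma=k+1$ then $\delta(\sigma)\ge k+1$. In both cases the size of the image is then divisible by $2^{k+1}$, which proves the second claim.
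\end{proof}

\begin{lemma}\label{lem:W}
The chain $W_k=\sum_\sigma\Tp_\sigma\otimes\sigma$, where $\sigma$ runs over the $k$-simplices of $X''$, is a cycle in $C_k(X'';\cI)$. Its class in $H_k(\RX;\FF)$ is dual to $w_{d-k}(\RX)$, and
\[ \mu_k(W_k)=\sd\Bigl(\sum_{\dim\tau=k}\wt(\tau)\,\tau\Bigr). \]
\end{lemma}

\begin{proof}
The first barycentric subdivision of the regular CW complex $\RX$ is a triangulation, and the second consists of all lifts of the simplices of $X''$. Hence $W_k$ is the cycle of Theorem \ref{thm:whitney}. Its coefficients lie in $\cI$ by Lemma \ref{lem:local} a).

Proposition \ref{prop:parity}, applied to the cell structure $X''$, gives $\mu_k(W_k)=\sum_\sigma\wt(\sigma)\,\sigma$. Let $\tau$ be the smallest cell of $X$ containing a $k$-simplex $\sigma$. If $\dim\tau=k$ then $\wt(\sigma)=\wt(\tau)$. If $\dim\tau>k$ then $\delta(\sigma)=\delta(\tau)>k$, so $\wt(\sigma)=0$.
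\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Subdivision is an isomorphism on homology with coefficients in $\cI$. So there is a cycle $Z=\sum_\tau\cE_k(\tau)\otimes\tau$ in $C_k(X;\cI)$ such that $\sd(Z)-W_k$ is a boundary in $C_k(X'';\cI)$. In particular, $Z$ is dual to $w_{d-k}(\RX)$. Lemmas \ref{lem:count} and \ref{lem:W} give
\[ \sd\mu_k(Z)=\mu_k(\sd Z)=\mu_k(W_k)=\sd\Bigl(\sum_\tau\wt(\tau)\,\tau\Bigr). \]
The map $\sd$ is injective on chains, so $|\cE_k(\tau)|/2^k\equiv\wt(\tau)\pmod2$ for every $k$-cell $\tau$.
\end{proof}

\section{Stiefel-Whitney classes and Chern classes}\label{sec:classes}

In this section we compare the two kinds of characteristic classes in cohomology. We first recall tropical homology \cite{IKMZ,JRS}.

For a loopless matroid $M$, let $F_p(M)\subseteq\bigwedge^pN$ be the sum of the groups $\bigwedge^p(N\cap\operatorname{span}\sigma_\G)$ over all flags $\G$. The duals $F^p(M)$ form an algebra under the wedge product. By \cite{Zharkov} this is the projective Orlik-Solomon algebra of $M$, so $F_p(M)$ is free of rank $b_p(M)$. The groups $F_p(M_\tau)$ form a cosheaf of abelian groups on $X$ with homology $H_{p,q}(X;\Z)$. Their duals form a sheaf with cohomology $H^{p,q}(X;\Z)$. We denote the reductions modulo $2$ by $\F_p$ and $\F^p$, and we write $H^{p,q}(X;\FF)=H^q(X;\F^p)$.

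If $\tau$ is an oriented $k$-cell with $\delta(\tau)=k$, its orientation picks a generator $\omega_\tau$ of $\bigwedge^kL_\tau$. By the balancing condition, the chain $\sum_\tau\wt(\tau)\,\omega_\tau\otimes\tau$ is closed. It defines a class $[\csm_k(X)]\in H_{k,k}(X;\Z)$, which for $k=d$ is the fundamental class $[X]$.

We compute products on $X''$, ordering the vertices of each simplex in the usual barycentric way. The cap product of a $q$-cochain $f$ with a chain is
\begin{equation}\label{eq:cap}
f\cap\bigl(a\otimes[v_0,\dots,v_j]\bigr)=\bigl(f([v_0,\dots,v_q])\cdot a\bigr)\otimes[v_q,\dots,v_j],
\end{equation}
where coefficients are moved between simplices by the sheaf and cosheaf maps. For tropical coefficients the dot is contraction. Cup products are given by the corresponding Alexander-Whitney formula.

\begin{thm}[\cite{JRS}]\label{thm:PD}
For a compact $d$-dimensional tropical manifold $X$, cap product with $[X]$ is an isomorphism $H^{p,q}(X;\Z)\to H_{d-p,d-q}(X;\Z)$.
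\end{thm}

A quasi-isomorphism of finite free complexes is a homotopy equivalence, so the same holds with coefficients in $\FF$. The \textbf{Chern class} $c_p(X)\in H^{p,p}(X;\Z)$ is defined by $c_p(X)\cap[X]=[\csm_{d-p}(X)]$.

For a loopless oriented matroid $M$, let $P_p(M)$ be the space of functions $\Tp(M)\to\FF$ that are restrictions of polynomials of degree at most $p$ on $N\otimes\FF$. We put $P_{-1}(M)=0$. Since $x^2=x$ for every linear function $x$ on $N\otimes\FF$, the degree $p$ part of such a polynomial is naturally an element of $\bigwedge^p(N\otimes\FF)^*$. Its restriction to $F_p(M)\otimes\FF$ is the \textbf{symbol} of the function. Lemma \ref{lem:symbol} shows that this is well defined.

By Lemma \ref{lem:local}, the spaces $\cP_p(\tau)=P_p(M_\tau)$ form a subsheaf of the sheaf $\cS=\cC^*$ of all functions on the fibers. The cochain complex of $\cS$ is that of $\RX$, so we obtain maps
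\[ H^q(\RX;\FF)\xleftarrow{\ \iota\ }H^q(X;\cP_p)\xrightarrow{\ \sym\ }H^{p,q}(X;\FF). \]

\begin{thm}\label{thm:classes}
For every $p$ there is a class $\widetilde w_p\in H^p(X;\cP_p)$ with $\iota(\widetilde w_p)=w_p(\RX)$ and $\sym(\widetilde w_p)=c_p(X)\bmod 2$.
\end{thm}

The proof needs a filtered form of Poincar\'e duality. We start with the local description of the filtration, which is known \cite{VG,RRS25,SY}. We include a proof because we use the explicit formula.

\begin{lemma}\label{lem:symbol}
Let $M$ be a loopless oriented matroid of rank $m+1$. The symbol is well defined and gives isomorphisms $P_p(M)/P_{p-1}(M)\cong F^p(M)\otimes\FF$, compatible with products. Every function on $\Tp(M)$ lies in $P_m(M)$. Moreover, if $V\subseteq\Tp(M)$ is a $p$-dimensional affine subspace whose direction has basis $v_1,\dots,v_p$, and $f$ is a polynomial of degree at most $p$ with degree $p$ part $f_p$, then
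\begin{equation}\label{eq:sum}
\sum_{\varepsilon\in V}f(\varepsilon)=\langle f_p,v_1\wedge\dots\wedge v_p\rangle.
\end{equation}
\end{lemma}

\begin{proof}
A squarefree monomial has nonzero sum over $\FF^p$ exactly when it involves all $p$ variables. This gives \eqref{eq:sum}.

If $\G$ is a complete flag, then $M_\G$ is a direct sum of matroids of rank one. So $\Tp(M_\G)\subseteq\Tp(M)$ is a translate of the reduction of $N\cap\operatorname{span}\sigma_\G$. Every $p$-dimensional subspace of this reduction therefore has a translate in $\Tp(M)$. By \eqref{eq:sum}, the symbol of $f$ depends only on the values of $f$ on $\Tp(M)$. The symbol clearly vanishes on $P_{p-1}(M)$ and respects products.

We next prove surjectivity. There are $b_p(M)$ sets $I\subseteq E\setminus\{0\}$ of size $p$ such that $I\cup\{0\}$ contains no broken circuit. For such a set, let $G_a$ be the closure of its $a$ largest elements. Then $0\notin G_p$, and $I$ consists of the minima of the blocks $G_a\setminus G_{a-1}$. Put
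\[ \omega_I=\e_{G_1}\wedge\dots\wedge\e_{G_p}\in F_p(M)\qquad\text{and}\qquad f_I=\prod_{i\in I}(\varepsilon_i+\varepsilon_0)\in P_p(M). \]
The symbol of $f_{I'}$ is nonzero on $\omega_I$ if and only if $I'$ has exactly one element in each block. This holds for $I'=I$, and otherwise it forces the elements of $I'$ to have a larger sum than those of $I$. The pairing matrix is thus triangular with nonzero diagonal. So the $b_p(M)$ symbols of the $f_I$ are independent, and they form a basis of $F^p(M)\otimes\FF$.

It follows that $\dim P_m(M)\ge\sum_pb_p(M)$. By \eqref{eq:topes}, the right side is the dimension of the space of all functions on $\Tp(M)$. Equality must hold, which proves the remaining claims.
\end{proof}

The symbol commutes with pullback by affine maps. We therefore have exact sequences of sheaves
\begin{equation}\label{eq:P}
0\to\cP_{p-1}\to\cP_p\to\F^p\to0,
\end{equation}
and $\cP_d=\cS$. Let $\cK_k\subseteq\cC$ be the annihilator of $\cP_{k-1}$. Then $\cK_0=\cC$ and $\cK_{d+1}=0$, and dualizing gives exact sequences of cosheaves
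\begin{equation}\label{eq:K}
0\to\cK_{k+1}\to\cK_k\to\F_k\to0.
\end{equation}
We call the last map the symbol as well.

\begin{lemma}\label{lem:Wsymbol}
The cycle $W_k$ lies in $C_k(X'';\cK_k)$, and its symbol represents $[\csm_k(X)]\bmod2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $k$-simplex of $X''$. Since $\delta(\sigma)\ge k$, the set $\Tp_\sigma$ is a disjoint union of affine subspaces of dimension at least $k$, namely its $\overline L_\sigma$-orbits. By \eqref{eq:sum}, each orbit annihilates $\cP_{\delta(\sigma)-1}(\sigma)$. Hence $\Tp_\sigma\in\cK_k(\sigma)$, and its symbol is zero if $\delta(\sigma)>k$. If $\delta(\sigma)=k$, then \eqref{eq:sum} shows that each orbit has symbol $\omega_\sigma$. By Proposition \ref{prop:parity}, the number of orbits is congruent to $\wt(\sigma)$ modulo $2$.
\end{proof}

In particular, the fundamental cycle $W_d$ of $\RX$ has coefficients in $\cK_d$, and its symbol is the fundamental cycle of $X$.

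\begin{prop}\label{prop:duality}
Cap product with $W_d$ defines isomorphisms
\[ D_p\colon H^q(X;\cP_p)\longrightarrow H_{d-q}(X;\cK_{d-p}). \]
They are compatible with Poincar\'e duality on $\RX$ under the inclusions $\cP_p\subseteq\cS$ and $\cK_{d-p}\subseteq\cC$, and with Poincar\'e duality on $X$ under the symbols.
\end{prop}

\begin{proof}
Functions act on $\cC(\sigma)$ by pointwise multiplication. With this action, \eqref{eq:cap} is the simplicial cap product of $\RX$ for the vertex order pulled back from $X''$.

Let $f\in\cP_p(\sigma)$ and $a\in\cK_d(\sigma)$. For every function $g$ we have $\langle g,f\cdot a\rangle=\langle fg,a\rangle$. This vanishes if $g\in\cP_{d-p-1}(\sigma)$, so $f\cdot a\in\cK_{d-p}(\sigma)$. If $g\in\cP_{d-p}(\sigma)$, it equals $\langle\sym f\wedge\sym g,\sym a\rangle$. Thus the symbol of $f\cdot a$ is the contraction of $\sym a$ by $\sym f$.

Cap product with $W_d$ is therefore a map of short exact sequences of complexes
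\[
\begin{array}{ccccccccc}
0&\to&C^*(X'';\cP_{p-1})&\to&C^*(X'';\cP_p)&\to&C^*(X'';\F^p)&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow\\[2pt]
0&\to&C_{d-*}(X'';\cK_{d-p+1})&\to&C_{d-*}(X'';\cK_{d-p})&\to&C_{d-*}(X'';\F_{d-p})&\to&0.
\end{array}
\]
The right arrow is cap product with the fundamental cycle of $X$, so it is a quasi-isomorphism by Theorem \ref{thm:PD}. For $p=0$ both complexes on the left are zero. Induction on $p$ and the five lemma show that the middle arrow is always a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
By Lemma \ref{lem:Wsymbol}, the cycle $W_{d-p}$ defines a class in $H_{d-p}(X;\cK_{d-p})$. Put $\widetilde w_p=D_p^{-1}[W_{d-p}]$. By Proposition \ref{prop:duality}, the class $\iota(\widetilde w_p)$ is dual to $W_{d-p}$ in $\RX$, so it equals $w_p(\RX)$ by Lemma \ref{lem:W}. Likewise $\sym(\widetilde w_p)$ is dual to the symbol of $W_{d-p}$, so it equals $c_p(X)\bmod2$ by Lemma \ref{lem:Wsymbol}.
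\end{proof}

\section{Topological invariants from CSM cycles}\label{sec:numbers}

In this section we apply Theorem \ref{thm:classes} to characteristic numbers and to orientability. Since $\cP_p\cdot\cP_{p'}\subseteq\cP_{p+p'}$, the cup product makes
\[ R^*=\bigoplus_qH^q(X;\cP_q) \]
a graded ring. By Lemma \ref{lem:symbol}, both $\iota$ and $\sym$ are ring homomorphisms on $R^*$.

\subsection{Stiefel-Whitney numbers}

\begin{thm}\label{thm:numbers}
If $p_1+\dots+p_l=d$ then
\[ \langle w_{p_1}(\RX)\dotsm w_{p_l}(\RX),[\RX]\rangle\equiv\langle c_{p_1}(X)\dotsm c_{p_l}(X),[X]\rangle \pmod 2. \]
\end{thm}

\begin{proof}
For a $d$-simplex $\sigma$ of $X''$, the set $\Tp_\sigma$ is a single affine space of dimension $d$. By \eqref{eq:sum}, the sum of a function $f\in\cP_d(\sigma)$ over $\Tp_\sigma$ is $\langle\sym f,\omega_\sigma\rangle$. Adding over all $d$-simplices, we get
\[ \langle\iota(u),[\RX]\rangle=\langle\sym(u),[X]\rangle\qquad\text{for all }u\in R^d. \]
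Now take $u=\widetilde w_{p_1}\dotsm\widetilde w_{p_l}$ and apply Theorem \ref{thm:classes}.
\end{proof}

\begin{cor}\label{cor:cobordism}
All patchworks of $X$ have the same Stiefel-Whitney numbers. If two of them are given smooth structures, then they are cobordant. A smooth patchwork bounds if and only if all Chern numbers of $X$ are even.
\end{cor}

\begin{proof}
The Chern numbers of $X$ do not involve the real structure. By Thom's theorem \cite{Thom}, Stiefel-Whitney numbers classify closed smooth manifolds up to unoriented cobordism.
\end{proof}

\begin{rem}
We do not claim that every patchwork is smoothable. Stiefel-Whitney numbers do not classify topological manifolds up to cobordism, so Corollary \ref{cor:cobordism} leaves open whether the topological cobordism class of $\RX$ can depend on the real structure.
\end{rem}

\subsection{Orientability and spin structures}

The sequences \eqref{eq:P} give the inequality
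\[ \dim H^*(\RX;\FF)\le\sum_{p,q}\dim H^{p,q}(X;\FF) \]
of \cite{RS,RRS25}. The patchwork is called \textbf{maximal} when equality holds. Recall that $\RX$ is orientable if and only if $w_1(\RX)=0$, and spin if and only if $w_1(\RX)=w_2(\RX)=0$.

\begin{thm}\label{thm:vanishing}
Fix $q\ge1$.
\begin{enumerate}
\item[a)] Suppose that $H^{p,q}(X;\FF)=0$ for all $p<q$. Then $w_q(\RX)=\iota(u)$ for every $u\in R^q$ with symbol $c_q(X)\bmod2$. In particular, if $c_q(X)\equiv0\pmod 2$ then $w_q(\RX)=0$.
\item[b)] Suppose that $H^{p,q-1}(X;\FF)=0$ for all $p>q$, or that $\RX$ is maximal. If $w_q(\RX)=0$ then $c_q(X)\equiv0\pmod2$.
\item[c)] Suppose that $H^{i,j}(X;\FF)=0$ whenever $i\neq j$. Then there is a ring isomorphism $\bigoplus_jH^{j,j}(X;\FF)\cong H^*(\RX;\FF)$ that takes the total Chern class to the total Stiefel-Whitney class.
\end{enumerate}
\end{thm}

\begin{proof}
The sheaf $\cP_{q-1}$ is filtered with quotients $\F^p$ for $p<q$, and $\cS/\cP_q$ is filtered with quotients $\F^p$ for $p>q$. We use the exact sequences
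\begin{gather*}
H^q(X;\cP_{q-1})\to R^q\xrightarrow{\ \sym\ }H^{q,q}(X;\FF)\to H^{q+1}(X;\cP_{q-1}),\\
H^{q-1}(X;\cS/\cP_q)\to R^q\xrightarrow{\ \iota\ }H^q(\RX;\FF)\to H^q(X;\cS/\cP_q).
\end{gather*}
In case a) the first group of the first sequence is zero. So $\sym$ is injective on $R^q$, and $u=\widetilde w_q$.

In case b) it suffices to show that $\iota$ is injective on $R^q$, since then $w_q(\RX)=0$ forces $\widetilde w_q=0$. Under the first hypothesis, the first group of the second sequence is zero. If $\RX$ is maximal, then both inequalities in
\[ \dim H^*(X;\cS)\le\dim H^*(X;\cP_q)+\dim H^*(X;\cS/\cP_q)\le\sum_{i,j}\dim H^{i,j}(X;\FF) \]
are equalities. All connecting maps of the second long exact sequence then vanish.

In case c) the outer groups of both sequences vanish in every degree. So $\sym$ and $\iota$ are ring isomorphisms, and $\iota\circ\sym^{-1}$ is the required map by Theorem \ref{thm:classes}.
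\end{proof}

The sheaf $\F^0$ is constant, so $H^{0,1}(X;\FF)=H^1(X;\FF)$. The case $q=1$ of the theorem thus gives the following criterion.

\begin{cor}\label{cor:orient}
If $H^1(X;\FF)=0$ and $c_1(X)\equiv0\pmod2$, then every patchwork of $X$ is orientable. If some maximal patchwork of $X$ is orientable, then $c_1(X)\equiv0\pmod2$.
\end{cor}

\begin{exa}
The hypothesis on $H^1(X;\FF)$ cannot be dropped. Let $X$ be the Klein bottle obtained from $\R^2$ by the maps $(x,y)\mapsto(x+1,-y)$ and $(x,y)\mapsto(x,y+1)$. Here $\delta=2$ at every point, so $c_1(X)=c_2(X)=0$. The linear parts of both maps are trivial modulo $2$, so $\RX=X\times\FF^2$ is a patchwork of $X$. It consists of four Klein bottles, and $w_1(\RX)\neq0$. The numbers $w_1^2$ and $w_2$ vanish, as Theorem \ref{thm:numbers} requires.
\end{exa}

\begin{exa}
Let $M$ be any loopless oriented matroid, and let $X$ be the closure of $\B(M)$ in the tropical permutohedral variety. When $M$ comes from a real hyperplane arrangement, $\RX$ is the real part of its maximal wonderful compactification. By \cite{AP}, we have $H^{p,q}(X;\Z)=0$ for $p<q$, and $\bigoplus_pH^{p,p}(X;\Z)$ is the Chow ring $A^*(M)$. Universal coefficients and Poincar\'e duality give the hypothesis of Theorem \ref{thm:vanishing} c). Hence $H^*(\RX;\FF)\cong A^*(M)\otimes\FF$, with $w_p(\RX)$ corresponding to the class dual to $\csm_{d-p}(X)$. The cohomology ring of $\RX$ together with its Stiefel-Whitney classes thus depends only on the underlying matroid.
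\end{exa}

\end{document}
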